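\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The maximal Wehrl entropy in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can the Wehrl entropy of a pure state be? We answer this question asymptotically in the dimension of the phase space. For an irreducible representation of dimension $D$ of a compact connected Lie group, whose coherent states form a manifold of complex dimension $n$, the maximum exceeds
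$$
\log D-1+\gamma
$$
by a positive amount smaller than $3/(2n+6)$, where $\gamma$ is Euler's constant. Thus random states are asymptotically optimal. The same holds for all R\'enyi orders, and the Husimi functions of near-maximizers obey the Porter--Thomas law. These results follow from a comparison theorem for holomorphic sections. On a polarized K\"ahler manifold of dimension $n$ with non-negative holomorphic sectional curvature, the squared modulus of every normalized section dominates a rescaled $\mathrm{Beta}(1,n/3)$ variable in the convex order. The proof rests on a Bochner-type divergence identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The maximal Wehrl entropy}
Let $K$ be a compact connected Lie group, acting unitarily and irreducibly on a Hilbert space $V$ of dimension $D\geq2$, and let $v$ be a unit highest weight vector. The orbit $X=K[v]\subset\PP(V)$ is the manifold of {\em coherent states}. We denote its complex dimension by $n$ and its invariant probability measure by $\mu$. For a single spin $n=1$, for a system of qubits $n$ is the number of qubits, and for $k$ fermions in $N$ modes $n=k(N-k)$.

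The normalized {\em Husimi function} of a unit vector $\psi\in V$ is
$$
u_\psi(x)=D\,\lvert\langle x,\psi\rangle\rvert^2,\qquad x\in X,
$$
where $x$ is represented by a unit vector. By Schur's lemma it is a probability density with respect to $\mu$. Its spread is measured by the {\em Wehrl entropy}
$$
S(\psi)=\log D-\int_X u_\psi\log u_\psi\,d\mu,
$$
and by the {\em R\'enyi--Wehrl entropies}
$$
S_q(\psi)=\log D-\frac{1}{q-1}\log\int_X u_\psi^q\,d\mu,\qquad q>0,\quad q\neq1.
$$
We write $S^{\max}$ and $S_q^{\max}$ for their maxima over all unit vectors.

Lieb \cite{Lieb} conjectured that, for a spin, the {\em minimum} of $S$ is attained at the coherent states. Lieb and Solovej proved this, and extended it to the symmetric representations of $SU(N)$ \cite{LS1,LS2}. The problem of finding the {\em maximum} was recorded by Gnutzmann and \.Zyczkowski \cite[Section~2.3]{GZ}, and it is still listed as open in \cite{TLP}. There are numerical studies for small spins \cite{BB} and for systems of qubits \cite{XYZ}. A general lower bound comes from random states. To state it, we put
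$$
\varepsilon(x)=\frac{\Gamma'(x+1)}{\Gamma(x+1)}-\log x,\qquad x>0,
$$
and recall that $0<\varepsilon(x)<1/(2x)$.

\begin{thm}[see \cite{Z,GZ}]\label{thm:mean}
The mean of $S$ over the unit sphere of $V$ equals $\log D-1+\gamma+\varepsilon(D)$. In particular,
$$
\log D-1+\gamma<S^{\max}\leq\log D.
$$
\end{thm}

The computation is carried out there for spins, and it is the same for all representations. It leaves a gap of $1-\gamma=0.4227\ldots$. Our main theorem closes this gap as $n\to\infty$, uniformly in the group and in the highest weight.

\begin{thm}\label{thm:main}
For every $K$ and $V$ as above,
$$
\varepsilon(D)\leq S^{\max}-(\log D-1+\gamma)\leq\varepsilon\Big(\frac n3+1\Big)<\frac{3}{2n+6}.
$$
Moreover, for $q>0$ with $q\neq1$,
$$
S_q^{\max}=\log D-\frac{\log\Gamma(1+q)}{q-1}+O\Big(\frac1n\Big),
$$
where the implied constant depends only on $q$.
\end{thm}

The order $1/n$ of the error cannot be improved, see Subsection~\ref{ss:equality}. We also obtain the limiting value distribution for all near-maximizers.

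\begin{cor}\label{cor:PT}
Consider a sequence of representations with $n\to\infty$, and unit vectors $\psi$ with $S(\psi)=S^{\max}-o(1)$. Then $u_\psi$ obeys the Porter--Thomas law in the limit:
$$
\mu\{u_\psi>c\}\to e^{-c},\qquad c>0.
$$
\end{cor}

We do not determine the exact maximum in every individual representation. When $n$ is fixed and $D$ is large, our two bounds differ by a constant. For a single spin, for instance, the theorem gives $S^{\max}<\log D-0.092$.

\subsection{Holomorphic sections on K\"ahler manifolds}
Theorem~\ref{thm:main} comes from an inequality which requires no symmetry. Let $X$ be a compact connected complex manifold of dimension $n\geq1$, and let $L$ be a positive Hermitian line bundle on $X$. We give $X$ the K\"ahler metric defined by the curvature of $L$. Let $\mu$ be the normalized volume, and let $H$ be the holomorphic sectional curvature, scaled so that $H=2$ for $\PP^n$ with $L=\mathcal O(1)$.

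For real $m>0$, let $U_m$ denote a random variable with
$$
\operatorname{Prob}(U_m>c)=\Big(1-\frac{c}{m+1}\Big)_+^m,\qquad c\geq0.
$$
It has mean one. For integer $m$, it is distributed as the squared modulus of an $L^2$-normalized linear form on $\PP^m$.

\begin{thm}\label{thm:kahler}
Let $\theta\geq2$, assume that $H\geq3-\theta$, and put $m=n/\theta$. Let $s$ be a holomorphic section of $L$ with $\int_X\lvert s\rvert^2d\mu=1$. Then the function
$$
c\mapsto\Big(\int_X(\lvert s\rvert^2-c)_+\,d\mu\Big)^{1/(m+1)}
$$
is convex on $[0,\infty)$, and for every convex function $\Phi$ on $(0,\infty)$,
\begin{equation}\label{eqn:comparison}
\int_X\Phi(\lvert s\rvert^2)\,d\mu\geq\E\,\Phi(U_m).
\end{equation}
\end{thm}

For $\theta=2$, equality in \eqref{eqn:comparison} occurs in every dimension. The value $\theta=3$ is admissible for theta functions on abelian varieties and, by Proposition~\ref{prop:curvature}, for all manifolds of coherent states. Since replacing $L$ by $L^k$ divides $H$ by $k$, the theorem applies with $\theta=3+O(1/k)$ to the powers of any positive line bundle.

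The proof studies the auxiliary function $Y=\lvert\nabla s\rvert^2+\theta\lvert s\rvert^2$. The main step is Proposition~\ref{prop:positivity}, which says that the gradients of $Y$ and $\lvert s\rvert^2$ have non-negative inner product, on average over the level sets of $\lvert s\rvert$. Its model is the correlation inequality of Barthe and Cordero-Erausquin \cite{BCE} for plurisubharmonic functions on Gaussian space. In place of their semigroup we integrate a divergence identity, in the manner of Obata \cite{Obata} and of Gidas and Spruck \cite{GS}. The outcome is a differential inequality for the distribution function of $\lvert s\rvert^2$. Differential inequalities for distribution functions were used by Nicola and Tilli \cite{NT} and by Kulikov \cite{Kulikov} to limit the concentration of holomorphic functions. Ours limits their flatness.

\subsection{Relation to norms of polynomials}
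Let $P$ be a homogeneous polynomial of degree $d\geq1$ on $\C^{n+1}$, and let $\lVert P\rVert_p$ be its $L^p$-norm for the uniform probability measure on the unit sphere. Razafimanantsoa \cite{Raz} compared the $L^2$- and $L^4$-norms by means of a Bombieri-type inequality. Recently Galatan \cite{Galatan} proved sharp moment comparisons for Gaussian chaoses, among them $\E\lvert P\rvert\leq\frac{\sqrt\pi}{2}(\E\lvert P\rvert^2)^{1/2}$ for the complex Gaussian measure. When this is transferred to the sphere, the radial integration costs a factor which makes the bound trivial once $d$ is much larger than $\sqrt n$. Theorem~\ref{thm:kahler} gives bounds which do not depend on the degree.

\begin{cor}\label{cor:poly}
With $m=n/3$, we have for $p\geq2$ that
$$
\lVert P\rVert_p^p\geq\Gamma\Big(1+\frac p2\Big)\frac{(m+1)^{p/2}\,\Gamma(m+1)}{\Gamma(m+1+p/2)}\,\lVert P\rVert_2^p,
$$
and the reverse inequality holds for $0<p\leq2$. As $n\to\infty$, the best constant in either inequality tends to $\Gamma(1+p/2)$, uniformly in $d$.
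\end{cor}

For $n=1$ and large $d$, the case $p=1$ is the spherical form of Hedenmalm's zero packing problem \cite{Hedenmalm}. The case $p=4$ gives the constant $8/7=1.142\ldots$, to be compared with the Abrikosov ratio $1.159\ldots$ of the triangular vortex lattice.

\subsection{Relation to local measurements}
Consider an ensemble of pure states in dimension $D$ whose average is the maximally mixed state. Jozsa, Robb and Wootters \cite{JRW} showed that its accessible information is at least $1-\gamma-\varepsilon(D)$, and that this is best possible. Their measurement acts on the whole system. Lower bounds for local measurements on two parties were given in \cite{SSL,MWW}. For large systems, we find that locality costs asymptotically nothing in this bound.

\begin{cor}\label{cor:local}
Consider such an ensemble on $\C^{d_1}\otimes\dots\otimes\C^{d_k}$, and put $n=\sum_j(d_j-1)\geq1$. Measuring each factor in an independent Haar-random basis yields mutual information at least $1-\gamma-3/(2n+6)$.
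\end{cor}

\subsection{Notation and conventions}
Logarithms are natural, and Hermitian products are linear in the first variable. An integral without indicated measure is taken over $X$ with respect to $\mu$.

In a local frame of $L$, a section $s$ is given by a holomorphic function $f$, and $\lvert s\rvert^2=\lvert f\rvert^2e^{-\phi}$. The metric on $X$ is $g_{j\bar k}=\partial_j\partial_{\bar k}\phi$. For $(1,0)$-forms we write
$$
\langle\xi,\eta\rangle=\sum g^{j\bar k}\xi_j\bar\eta_k,\qquad \dv\xi=\sum g^{j\bar k}\partial_{\bar k}\xi_j.
$$
Since the metric is K\"ahler, $\int\dv\xi=0$. Applied to $A\xi$, with $A$ a smooth real function, this gives
\begin{equation}\label{eqn:parts}
\int\big(A\dv\xi+\langle\xi,\partial A\rangle\big)=0.
\end{equation}

\section{Preliminaries}

\subsection{The convex order}\label{ss:convex}
For a positive random variable $U$ with mean one, put $G_U(c)=\E(U-c)_+$. Then $\E(c-U)_+=G_U(c)+c-1$. A convex function $\Phi$ on $(0,\infty)$ differs by an affine function from
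$$
\int_{(0,1]}(c-x)_+\,d\sigma(c)+\int_{(1,\infty)}(x-c)_+\,d\sigma(c),
$$
where $\sigma=\Phi''$ is a positive measure. Hence, if $U'$ is another such variable and $G_U\geq G_{U'}$, then $\E\,\Phi(U)\geq\E\,\Phi(U')$. When the right-hand side is finite,
\begin{equation}\label{eqn:difference}
\E\,\Phi(U)-\E\,\Phi(U')=\int_0^\infty(G_U-G_{U'})\,d\sigma.
\end{equation}
For the variables $U_m$, direct integration gives
\begin{equation}\label{eqn:Gm}
G_{U_m}(c)=\Big(1-\frac c{m+1}\Big)_+^{m+1}
\end{equation}
and, for $q>0$,
\begin{equation}\label{eqn:moments}
\E\,U_m^q=\Gamma(1+q)\frac{(m+1)^q\,\Gamma(m+1)}{\Gamma(m+1+q)}=\Gamma(1+q)\,e^{O_q(1/(m+1))}.
\end{equation}
Differentiating the exact formula at $q=1$, we get
\begin{equation}\label{eqn:entropy}
\E\,U_m\log U_m=1-\gamma-\varepsilon(m+1).
\end{equation}

\subsection{Derivatives in normal coordinates}\label{ss:normal}
Let $s$ be a holomorphic section, let $\nabla$ be the Chern connection, and put
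$$
u=\lvert s\rvert^2,\qquad W=\lvert\nabla s\rvert^2.
$$
Locally, $\nabla s$ has the components $a_j=\partial_jf-f\,\partial_j\phi$. Around any given point we may choose Bochner's normal coordinates and frame, in which
$$
\phi(z)=\lvert z\rvert^2-\frac14\sum R_{j\bar kl\bar p}\,z_j\bar z_kz_l\bar z_p+O(\lvert z\rvert^5).
$$
Here $R$ is the curvature tensor, and $H(w)=R(w,\bar w,w,\bar w)/\lvert w\rvert^4$. At the origin, we define a vector $\nu$ and a $(1,0)$-form $\beta$ by
$$
\nu_j=\bar a_j,\qquad \beta_j=\sum_k(\partial_j\partial_kf)\,\nu_k.
$$
Note that $\lvert\nu\rvert^2=W$. For a function $Y$ we abbreviate
$$
Y_\nu=\sum\nu_j\,\partial_jY,\qquad Y_{\nu\bar\nu}=\sum\nu_j\bar\nu_k\,\partial_j\partial_{\bar k}Y.
$$
The expression $H(\nu)W^2$ stands for $R(\nu,\bar\nu,\nu,\bar\nu)$, also when $\nu=0$.

\begin{lemma}\label{lem:local}
At the origin we have
\begin{align}
\partial_ju&=\bar fa_j, & \partial_j\partial_{\bar k}u&=a_j\bar a_k-u\,\delta_{jk},\label{eqn:du}\\
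\partial W&=\beta-\partial u, & W_{\nu\bar\nu}&=\lvert\beta\rvert^2+uW+(H(\nu)-3)W^2.\label{eqn:dW}
\end{align}
In particular $\lvert\partial u\rvert^2=uW$, $\dv\partial u=W-nu$, and $u_{\nu\bar\nu}=W^2-uW$.
\end{lemma}

\begin{proof}
The formulas \eqref{eqn:du} follow from $u=\lvert f\rvert^2(1-\lvert z\rvert^2)+O(\lvert z\rvert^4)$.

For \eqref{eqn:dW} we restrict to a line $z=\zeta w$. Let $M$ be the matrix $(\partial_j\partial_kf(0))$, write $a$ and $f$ for the values at the origin, and let a dot denote the bilinear product on $\C^n$. Since $\partial_j\phi=\bar z_j+O(\lvert z\rvert^3)$,
$$
a(\zeta w)=a+\zeta Mw-\bar\zeta f\bar w-\lvert\zeta\rvert^2(a\cdot w)\bar w+\zeta^2e+O(\lvert\zeta\rvert^3)
$$
for some vector $e$. Expanding $e^{-\phi}$ and the inverse of the metric, we find that
$$
W(\zeta w)=\sum_j\lvert a_j(\zeta w)\rvert^2+\lvert\zeta\rvert^2\big(R(\nu,\bar\nu,w,\bar w)-\lvert w\rvert^2W(0)\big)+O(\lvert\zeta\rvert^3).
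$$
The coefficient of $\zeta$ is $Mw\cdot\bar a-\bar f(a\cdot w)$, which gives the formula for $\partial W$. The coefficient of $\lvert\zeta\rvert^2$ is
$$
\lvert Mw\rvert^2+(u-W)\lvert w\rvert^2-2\lvert a\cdot w\rvert^2+R(\nu,\bar\nu,w,\bar w).
$$
For $w=\nu$ we have $Mw=\beta$ and $a\cdot w=\lvert w\rvert^2=W$, and the formula for $W_{\nu\bar\nu}$ follows.
\end{proof}

\subsection{An integral identity}
For power functions, the next identity is due to Carlen \cite{Carlen} in the flat case and to Bodmann \cite{Bodmann} on the sphere.

\begin{lemma}\label{lem:first}
If $\chi$ is smooth on $[0,\infty)$ and $\chi(0)=0$, then
\begin{equation}\label{eqn:div-first}
\dv\Big(\frac{\chi(u)}u\,\partial u\Big)=\chi'(u)W-n\chi(u).
\end{equation}
Consequently $\int\chi'(u)W=n\int\chi(u)$.
\end{lemma}

\begin{proof}
The function $\rho(x)=\chi(x)/x$ is smooth on $[0,\infty)$. By Lemma~\ref{lem:local}, the left-hand side equals $\rho'(u)\,uW+\rho(u)(W-nu)$, which is the right-hand side.
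\end{proof}

\section{The K\"ahler Case: Proof of Theorem~\ref{thm:kahler}}

\subsection{The divergence identity}
Throughout this section, $\theta$ and $s$ are as in Theorem~\ref{thm:kahler}. We put
$$
Y=W+\theta u,\qquad \Xi=\Re\langle\partial Y,\partial u\rangle,\qquad b=\frac{n+3(\theta-1)}{\theta}.
$$
Since $n+\theta\geq3$, we have $b\geq2$. Let $\eta$ be the $(1,0)$-form with components
$$
\eta_j=e^{-\phi}a_j\sum_{k,l}g^{k\bar l}\,(\partial_kY)\,\bar a_l.
$$
It does not depend on the frame or on the coordinates, and it is smooth on all of $X$. At the origin of normal coordinates $\eta_j=Y_\nu a_j$, and $\langle\partial Y,\partial u\rangle=fY_\nu$ by \eqref{eqn:du}. It follows that
\begin{equation}\label{eqn:eta}
\Re\langle\eta,\partial u\rangle=W\Xi,\qquad 0\leq\langle\eta,\partial Y\rangle=\lvert Y_\nu\rvert^2\leq W\lvert\partial Y\rvert^2.
\end{equation}

\begin{lemma}\label{lem:divergence}
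We have
$$
\Re\dv\eta=2\lvert\partial Y\rvert^2-b\theta\,\Xi+(\theta-1)(\theta-2)\,uW+(H(\nu)+\theta-3)\,W^2.
$$
In particular, $\Re\dv\eta\geq2\lvert\partial Y\rvert^2-b\theta\,\Xi$.
\end{lemma}

\begin{proof}
We compute at the origin of normal coordinates, where the first derivatives of $\phi$ and of the metric vanish. There $\partial_{\bar j}a_j=-f$ for each $j$, and $\partial_{\bar j}\bar a_k=\overline{\partial_j\partial_kf}$. Differentiating the three factors $a_j$, $\bar a_k$ and $\partial_kY$ in turn gives
\begin{equation}\label{eqn:div-eta}
\dv\eta=-n\langle\partial Y,\partial u\rangle+\langle\partial Y,\beta\rangle+Y_{\nu\bar\nu}.
\end{equation}
By Lemma~\ref{lem:local}, we have $\beta=\partial Y-(\theta-1)\partial u$ and
$$
Y_{\nu\bar\nu}=\lvert\beta\rvert^2-(\theta-1)\,uW+(H(\nu)+\theta-3)\,W^2.
$$
The formula for $\beta$ shows that
\begin{align*}
\Re\langle\partial Y,\beta\rangle&=\lvert\partial Y\rvert^2-(\theta-1)\,\Xi,\\
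\lvert\beta\rvert^2&=\lvert\partial Y\rvert^2-2(\theta-1)\,\Xi+(\theta-1)^2uW.
\end{align*}
Inserting these expressions in \eqref{eqn:div-eta} proves the identity. Its last two terms are non-negative because $\theta\geq2$ and $H\geq3-\theta$.
\end{proof}

\subsection{Positivity on level sets}
We integrate Lemma~\ref{lem:divergence} against a weight which depends on both $u$ and $Y$. The weight solves a transport equation, chosen so that the resulting coefficient of $\Xi$ is a prescribed function of $u$ alone.

\begin{prop}\label{prop:positivity}
For every smooth function $\rho\geq0$ on $[0,\infty)$,
$$
\int\rho(u)\,\Xi\geq0.
$$
\end{prop}

\begin{proof}
Regard $u\geq0$ and $Y\geq0$ as independent variables for the moment, with $W=Y-\theta u$. Define
$$
A(u,Y)=\frac1\theta\int_0^1\rho(c_\tau)(1-\tau)^{b-1}d\tau,\qquad c_\tau=(1-\tau)u+\frac{\tau Y}{\theta}.
$$
This function is smooth and non-negative. We denote its partial derivatives by $A_u$ and $A_Y$. Since $dc_\tau/d\tau=W/\theta$, integration by parts in $\tau$ gives
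\begin{equation}\label{eqn:Au}
WA_u=\int_0^1(1-\tau)^b\,\frac{d}{d\tau}\rho(c_\tau)\,d\tau=b\theta A-\rho(u).
\end{equation}
In the same way, using $b\geq2$,
\begin{equation}\label{eqn:AY}
\begin{aligned}
WA_Y&=\frac1\theta\int_0^1\tau(1-\tau)^{b-1}\frac{d}{d\tau}\rho(c_\tau)\,d\tau\\
&=-A+\frac{b-1}{\theta}\int_0^1\rho(c_\tau)\,\tau(1-\tau)^{b-2}d\tau\geq-A.
\end{aligned}
\end{equation}
We now view $A$ as a function on $X$ and apply \eqref{eqn:parts} with $\xi=\eta$. Taking real parts and using \eqref{eqn:eta}, we obtain
$$
0=\int\big(A\Re\dv\eta+WA_u\,\Xi+A_Y\lvert Y_\nu\rvert^2\big).
$$
The last term is at least $-A\lvert\partial Y\rvert^2$. This is clear where $A_Y\geq0$, and elsewhere it follows from \eqref{eqn:eta} and \eqref{eqn:AY}. Lemma~\ref{lem:divergence} and \eqref{eqn:Au} therefore give
$$
0\geq\int\big(A\lvert\partial Y\rvert^2+(WA_u-b\theta A)\,\Xi\big)=\int A\lvert\partial Y\rvert^2-\int\rho(u)\,\Xi.
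$$
Since $A\geq0$, the assertion follows.
\end{proof}

The next lemma removes all derivatives of $s$ from the estimate.

\begin{lemma}\label{lem:closed}
Let $\Psi$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$. Then
$$
\Big(\int\Psi'(u)\Big)^2\leq\frac{m+1}{m}\int\Psi(u)\int\Psi''(u).
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:first}, applied to $\Psi'(x)$, $\Psi(x)$ and $x\Psi'(x)$, gives
\begin{gather}
\int\Psi''(u)W=n\int\Psi'(u),\qquad\int\Psi'(u)W=n\int\Psi(u),\label{eqn:two}\\
\int u\,\big(\Psi''(u)W-n\Psi'(u)\big)=-\int\Psi'(u)W.\label{eqn:third}
\end{gather}
The function $\rho(x)=\Psi'(x)/x$ is smooth and non-negative. By \eqref{eqn:div-first}, \eqref{eqn:parts} and Proposition~\ref{prop:positivity},
$$
\int(W+\theta u)\big(\Psi''(u)W-n\Psi'(u)\big)=-\int\rho(u)\,\Xi\leq0.
$$
In view of \eqref{eqn:third} and \eqref{eqn:two}, this says that
$$
\int\Psi''(u)W^2\leq(n+\theta)\int\Psi'(u)W=n(n+\theta)\int\Psi(u).
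$$
Finally, \eqref{eqn:two} and the Cauchy--Schwarz inequality show that
$$
n^2\Big(\int\Psi'(u)\Big)^2\leq\int\Psi''(u)\int\Psi''(u)W^2.
$$
Since $(n+\theta)/n=(m+1)/m$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kahler}}
Let $G(c)=\int(u-c)_+$ and $\alpha=1/(m+1)$. For $0<\delta<1$, choose a smooth convex function $\Psi_\delta$ on the real line which vanishes on a neighbourhood of $(-\infty,0]$ and satisfies $(x-\delta)_+\leq\Psi_\delta(x)\leq x_+$. The function
$$
G_\delta(c)=\int\Psi_\delta(u-c),\qquad c\geq0,
$$
is smooth, non-negative and non-increasing. Lemma~\ref{lem:closed}, applied to $\Psi_\delta(\,\cdot\,-c)$, gives
$$
(1-\alpha)\,(G_\delta')^2\leq G_\delta\,G_\delta''.
$$
On the interval where $G_\delta>0$ we thus have
$$
(G_\delta^\alpha)''=\alpha\,G_\delta^{\alpha-2}\big(G_\delta G_\delta''-(1-\alpha)(G_\delta')^2\big)\geq0.
$$
As $G_\delta^\alpha$ is continuous, non-increasing and zero beyond this interval, it is convex on $[0,\infty)$. Letting $\delta\to0$, we conclude that $G^\alpha$ is convex.

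Now $G(0)=1$ and $G(c)\geq1-c$, so the right derivative of $G^\alpha$ at $0$ is at least $-\alpha$. By convexity $G(c)^\alpha\geq1-\alpha c$, which by \eqref{eqn:Gm} means that
\begin{equation}\label{eqn:G-bound}
G(c)\geq G_{U_m}(c),\qquad c\geq0.
\end{equation}
The zero set of $s$ has measure zero, so \eqref{eqn:comparison} follows from Subsection~\ref{ss:convex}. \qed

\subsection{Cases of equality}\label{ss:equality}
Let $X=\PP^n$ and $L=\mathcal O(2)$. Then $H=1$, so we may take $\theta=2$. Consider the section $Q=z_0^2+\dots+z_n^2$. On the unit sphere,
$$
W=\frac12\Big(\sum_j\lvert\partial_jQ\rvert^2-4\lvert Q\rvert^2\Big)=2(1-u).
$$
Lemma~\ref{lem:first} with $\chi(x)=x^k$ gives $(n+2k)\int u^k=2k\int u^{k-1}$. By \eqref{eqn:moments}, this is the recursion for the moments of $U_m/(m+1)$ with $m=n/2$. After normalization, $\lvert Q\rvert^2$ therefore has the law of $U_{n/2}$, and \eqref{eqn:comparison} is an equality for every $\Phi$. For the symmetric square of $\C^{n+1}$ we obtain from \eqref{eqn:entropy} the exact value
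$$
S^{\max}-(\log D-1+\gamma)=\varepsilon\Big(\frac n2+1\Big)=\frac1n+O\Big(\frac1{n^2}\Big).
$$
Equality also holds for the section $\sum_jx_jy_j$ of $\mathcal O(1,1)$ on $\PP^k\times\PP^k$, where $H\geq1$ and $m=k$. This is the bipartite setting of Mintert and \.Zyczkowski \cite{MZ}.

\section{The Homogeneous Case: Proof of Theorem~\ref{thm:main}}

\subsection{The curvature of coherent state manifolds}
Let $X=K[v]\subset\PP(V)$, and let $L$ be the restriction of $\mathcal O(1)$. In order to take $\theta=3$ we need to know that $H\geq0$. This is classical for Hermitian symmetric spaces, which cover spins, qubits, bosons and fermions. Further cases were treated by Itoh \cite{Itoh}. We include a proof which works for all highest weights.

\begin{prop}\label{prop:curvature}
The holomorphic sectional curvature of $X$ is non-negative.
\end{prop}

\begin{proof}
Let $\fg$ be the complexified Lie algebra of $K$, with the Hermitian extension of an invariant inner product. Let $Z\mapsto Z^*$ be the conjugate-linear involution which equals $-1$ on the Lie algebra of $K$. It is an isometry, and $Z^*$ acts as the adjoint of $Z$, both on $V$ and on $\fg$.

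Define $h=h^*\in\fg$ by $\langle Zv,v\rangle=\langle Z,h\rangle$ for all $Z\in\fg$. This is the element of the Cartan subalgebra dual to the highest weight. The derivation $\Lambda=-\ad h$ is self-adjoint, and $\Lambda(Z^*)=-(\Lambda Z)^*$. Let $\fn$ be the sum of its eigenspaces with positive eigenvalue. By highest weight theory, $\fn^*$ annihilates $v$, the kernel of $\Lambda$ preserves $\C v$, and $\fn v$ is the tangent space of $X$ at $[v]$. For $F\in\fn$ and $Z\in\fg$ we have
\begin{equation}\label{eqn:metric}
\langle Zv,Fv\rangle=\langle[F^*,Z],h\rangle=\langle Z,\Lambda F\rangle.
\end{equation}
Given $F\in\fn$, we put
$$
N=\Lambda F,\qquad B=[F^*,F],\qquad C=[F^*,N],\qquad T=[F,N]\in\fn,
$$
and
$$
\mathcal K(F)=\langle B,C\rangle-\langle B,\lvert\Lambda\rvert B\rangle+\langle T,\Lambda^{-1}T\rangle.
$$

We first show that $H(Fv)=\mathcal K(F)$ when $\lVert Fv\rVert=1$. The holomorphic curve $[e^{\zeta F}v]$ lies in $X$, and $Fv$ and $F^2v$ are orthogonal to $v$. The Gauss equation thus reads
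\begin{equation}\label{eqn:Gauss}
H(Fv)=2-\lVert F^2v\rVert^2+\lVert\Pi F^2v\rVert^2,
\end{equation}
where $\Pi$ is the orthogonal projection onto $\fn v$. We have $F^*Fv=Bv$ and $F^*F^2v=[B,F]v+2FBv$, so by \eqref{eqn:metric},
$$
\lVert F^2v\rVert^2=\langle[B,F],N\rangle+2\lVert Bv\rVert^2=-\langle B,C\rangle+2\lVert Bv\rVert^2.
$$
Let $B_+$ be the component of $B$ in $\fn$. Since $\langle Bv,v\rangle=1$, we have $Bv=v+B_+v$. As $B=B^*$, it follows that
$$
2\lVert Bv\rVert^2=2+2\langle B_+,\Lambda B_+\rangle=2+\langle B,\lvert\Lambda\rvert B\rangle.
$$
Next, for $Z\in\fn$,
$$
\langle Zv,F^2v\rangle=\langle[F^*,Z]v,Fv\rangle=\langle[F^*,Z],N\rangle=\langle Z,T\rangle.
$$
By \eqref{eqn:metric}, this means that $\Pi F^2v=(\Lambda^{-1}T)v$, a vector of squared norm $\langle T,\Lambda^{-1}T\rangle$. Substitution in \eqref{eqn:Gauss} gives $H(Fv)=\mathcal K(F)$.

We now let $F$ evolve by $F(t)=e^{-t\Lambda}F$, and denote $t$-derivatives by a prime. Since $\Lambda$ is a derivation,
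$$
B'=-C-C^*,\quad \Lambda B=C-C^*,\quad C'=-\Lambda C-2[N^*,N],\quad T'=-\Lambda T.
$$
The relation $\ad B=[\ad F^*,\ad F]$ gives
$$
\langle B,[N^*,N]\rangle=-\langle[B,N],N\rangle=\lVert C\rVert^2-\lVert T\rVert^2.
$$
Therefore
$$
\langle B,C\rangle'=\langle B'-\Lambda B,C\rangle-2\langle B,[N^*,N]\rangle=-4\lVert C\rVert^2+2\lVert T\rVert^2,
$$
while $\langle T,\Lambda^{-1}T\rangle'=-2\lVert T\rVert^2$. By the parallelogram law, $4\lVert C\rVert^2=\lVert B'\rVert^2+\lVert\Lambda B\rVert^2$. Altogether,
\begin{align*}
\frac{d}{dt}\mathcal K(F(t))&=-\lVert B'\rVert^2-\lVert\Lambda B\rVert^2-2\Re\langle B',\lvert\Lambda\rvert B\rangle\\
&=-\big\lVert B'+\lvert\Lambda\rvert B\big\rVert^2\leq0.
\end{align*}
Since $F(t)\to0$ as $t\to\infty$, we conclude that $\mathcal K(F)\geq0$. This proves the assertion at $[v]$, and by homogeneity it holds everywhere.
\end{proof}

\subsection{Proof of the Main Theorem}
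The Husimi function $u_\psi$ is the squared modulus of the holomorphic section $\sqrt D\,\langle\,\cdot\,,\psi\rangle$ of $L$, and $\mu$ is the normalized K\"ahler volume. By Proposition~\ref{prop:curvature}, Theorem~\ref{thm:kahler} applies with $\theta=3$. On the other hand, if $x$ is fixed and $\psi$ is uniformly distributed on the unit sphere of $V$, then $u_\psi(x)$ has the law of $U_{D-1}$. A minimum is at most an average, so for every continuous convex $\Phi$ on $[0,\infty)$,
\begin{equation}\label{eqn:two-sided}
\E\,\Phi(U_{n/3})\leq\min_{\lVert\psi\rVert=1}\int\Phi(u_\psi)\leq\E\,\Phi(U_{D-1}).
\end{equation}
With $\Phi(x)=x\log x$, the first assertion follows from \eqref{eqn:entropy}. For the second, take $\Phi(x)=x^q$ if $q>1$ and $\Phi(x)=-x^q$ if $q<1$, and use \eqref{eqn:moments} together with $D-1\geq n$. \qed

\begin{proof}[Proof of Corollaries~\ref{cor:PT}, \ref{cor:poly} and \ref{cor:local}]
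For Corollary~\ref{cor:PT}, let $m=n/3$ and $G(c)=\int(u_\psi-c)_+$. By Theorem~\ref{thm:main}, \eqref{eqn:difference} and \eqref{eqn:entropy},
$$
\int_0^\infty\big(G(c)-G_{U_m}(c)\big)\frac{dc}{c}=\int u_\psi\log u_\psi-\E\,U_m\log U_m\to0.
$$
The function $G-G_{U_m}$ is $1$-Lipschitz, and it is non-negative by \eqref{eqn:G-bound}, so it tends to zero pointwise. Hence $G(c)\to e^{-c}$. Since the functions $G$ are convex and the limit is differentiable, their right derivatives $-\mu\{u_\psi>c\}$ converge to $-e^{-c}$.

Corollary~\ref{cor:poly} is \eqref{eqn:two-sided} for the $d$-th symmetric power of $\C^{n+1}$, with $\Phi(x)=\pm x^{p/2}$, combined with \eqref{eqn:moments}.

For Corollary~\ref{cor:local}, take $K=SU(d_1)\times\dots\times SU(d_k)$, so that $X$ is the manifold of product states. Record the product of the observed basis vectors. If the system is in the state $\psi$, this outcome has density $u_\psi$ with respect to $\mu$. The ensemble average of $u_\psi$ is identically one. The mutual information is therefore the ensemble average of $\int u_\psi\log u_\psi=\log D-S(\psi)$, and Theorem~\ref{thm:main} gives the stated bound.
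\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Baecklund and I. Bengtsson, \emph{Four remarks on spin coherent states}, arXiv:1312.2427.

\bibitem{BCE} F. Barthe and D. Cordero-Erausquin, \emph{A Gaussian correlation inequality for plurisubharmonic functions}, arXiv:2207.03847.

\bibitem{Bodmann} B. G. Bodmann, \emph{A lower bound for the Wehrl entropy of quantum spin with sharp high-spin asymptotics}, Comm. Math. Phys. \textbf{250} (2004).

\bibitem{Carlen} E. A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. \textbf{97} (1991).

\bibitem{Galatan} A. Galatan, \emph{Sharp moment comparisons for Gaussian chaoses}, arXiv:2612.29892.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981).

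\bibitem{GZ} S. Gnutzmann and K. \.Zyczkowski, \emph{R\'enyi--Wehrl entropies as measures of localization in phase space}, J. Phys. A \textbf{34} (2001), arXiv:quant-ph/0106016.

\bibitem{Hedenmalm} H. Hedenmalm, \emph{Bloch functions, asymptotic variance, and geometric zero packing}, Amer. J. Math. \textbf{142} (2020).

\bibitem{Itoh} M. Itoh, \emph{On curvature properties of K\"ahler C-spaces}, J. Math. Soc. Japan \textbf{30} (1978).

\bibitem{JRW} R. Jozsa, D. Robb and W. K. Wootters, \emph{Lower bound for accessible information in quantum mechanics}, Phys. Rev. A \textbf{49} (1994).

\bibitem{Kulikov} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem{Lieb} E. H. Lieb, \emph{Proof of an entropy conjecture of Wehrl}, Comm. Math. Phys. \textbf{62} (1978).

\bibitem{LS1} E. H. Lieb and J. P. Solovej, \emph{Proof of an entropy conjecture for Bloch coherent spin states and its generalizations}, Acta Math. \textbf{212} (2014).

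\bibitem{LS2} E. H. Lieb and J. P. Solovej, \emph{Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states}, Comm. Math. Phys. \textbf{348} (2016).

\bibitem{MWW} W. Matthews, S. Wehner and A. Winter, \emph{Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding}, Comm. Math. Phys. \textbf{291} (2009), arXiv:0810.2327.

\bibitem{MZ} F. Mintert and K. \.Zyczkowski, \emph{Wehrl entropy, Lieb conjecture and entanglement monotones}, arXiv:quant-ph/0307169.

\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022).

\bibitem{Obata} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971).

\bibitem{Raz} E. Razafimanantsoa, \emph{Comparaison de normes pour les polyn\^omes homog\`enes en plusieurs variables}, Illinois J. Math. \textbf{40} (1996).

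\bibitem{SSL} A. Sen(De), U. Sen and M. Lewenstein, \emph{Distillation protocols that involve local distinguishing: composing upper and lower bounds on locally accessible information}, arXiv:quant-ph/0505137.

\bibitem{TLP} S. Tang, S. Luo and M. G. A. Paris, \emph{Phase-space complexity of discrete-variable quantum states and operations}, arXiv:2603.03431.

\bibitem{XYZ} C. Xu, Y. Yu and P. Zhang, \emph{Wehrl entropy and entanglement complexity of quantum spin systems}, arXiv:2312.00611.

\bibitem{Z} K. \.Zyczkowski, \emph{Localization of eigenstates and mean Wehrl entropy}, arXiv:quant-ph/9910088.

\end{thebibliography}

\end{document}
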